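# Optimal samplewise-local detection of a maximally entangled state for any number of samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $SU(d)$-invariant tests of whether $n$ samples are in a given maximally entangled state, when all $2n$ subsystems are measured by LOCC. Hayashi, Matsumoto and Tsuda optimized such tests for $n=d=2$ at level zero, under additional assumptions. We determine the optimal exponent of the type 2 error probability for every dimension $d$, every alternative state and every fixed level $0\le\alpha<1$. For $\alpha>0$ the exponent is an explicit integral, and one test attains it for all alternatives. For $\alpha=0$ it is a one-sample minimax value, attained adaptively. For $n=d=2$ we remove two of the earlier assumptions and show that the third cannot be removed.

## 1. Introduction

Many quantum protocols consume a fixed maximally entangled state $\phi$. A real source emits an unknown state $\sigma$, and the user must decide from $n$ samples whether it is $\phi$. The two halves of a sample are far apart, and storing several samples is difficult. It is therefore natural to allow only local operations and classical communication (LOCC), both between the parties and between the samples. We call such tests *fully local*.

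Hayashi, Matsumoto and Tsuda [1] treated this question as hypothesis testing. Their main result is an optimal fully local invariant test $T^V$ of level zero for two pairs of qubits. It assumes an exchange symmetry called AB-invariance. It also assumes either "termwise AB-covariance" of the test, or that $\sigma$ is close to $\phi$ and satisfies a further inequality. They left open the removal of such assumptions, and the case of general level, sample size and dimension.

Hayashi [2] treated two samples with one-way communication, and many samples whose infidelity is of order $1/n$. In the latter regime he found repetition of the best one-sample test to be optimal. Standard state verification [3, 4] uses the same repetition, which is best against the worst state of a given fidelity. Exact exponents under locality between the parties were found for certain isotropic alternatives [5, 6]. To our knowledge, the fully local exponent for a general fixed alternative has not been determined.

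In this article we determine it. For almost every alternative it is strictly larger than the exponent of the repeated test. For a natural family of pure alternatives, a fully local level-zero test even reaches the exponent of the unrestricted optimal test. We also settle the two-sample problem of [1].

We use several classical ideas. Max-min divergences govern the classical choice among finitely many experiments [7, 8]. The tilted posterior of Section 5 appears in [8], for levels that are not exponentially small, and our use of it is in the spirit of Blackwell's approachability [9]. Geometric means of alternatives are used for composite testing in [10, 11]. The volume argument in Theorems 1 and 3 comes from universal portfolios [12].

This article is organized as follows. Sections 2 and 3 formulate the problem. Section 4 treats positive levels, and Section 5 treats level zero. Section 6 treats $n=d=2$. Section 7 gives finite realizations and a sharper result for qubits. Section 8 compares the tests.

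## 2. Hypothesis testing

Let $A$ and $B$ have dimension $d\ge2$, and let $\phi=d^{-1/2}\sum_i|i\rangle_A|i\rangle_B$. A bar denotes complex conjugation in this basis. Given $\sigma^{\otimes n}$, we test
$$H_0:\sigma=|\phi\rangle\langle\phi|\quad\text{versus}\quad H_1:\sigma\ne|\phi\rangle\langle\phi| .$$
A test is a measurement $T=(T_0,T_1)$, where the outcome $T_0$ accepts $H_0$. It has *level* $\alpha$ if $\langle\phi^{\otimes n}|T_1|\phi^{\otimes n}\rangle\le\alpha$. Its *type 2 error probability* is
$$\beta(T,\sigma)=\operatorname{Tr}T_0\sigma^{\otimes n}.$$
A test is *uniformly most powerful* (UMP) in a class if it minimizes $\beta(T,\sigma)$ in that class for every $\sigma$.

Put $\theta=\langle\phi|\sigma|\phi\rangle$. A level-zero test satisfies $T_0\ge|\phi\rangle\langle\phi|^{\otimes n}$, so $\beta(T,\sigma)\ge\theta^n$. Equality holds for the nonlocal projection onto $\phi^{\otimes n}$. Logarithms are natural, and $\exp(-\infty)=0$.

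## 3. Problems treated in this article

### 3.1. Locality

A finite LOCC protocol on $A_1,B_1,\dots,A_n,B_n$ is described by a finite tree. Each node carries a product $\bigotimes_k(X_k\otimes Y_k)$ of positive operators, and the root carries the identity. The children of a node are obtained by writing one factor as a sum of positive operators. The leaves carry the elements of the measurement. Conversely, every such tree can be realized by LOCC.

A test is *fully local* if $T_0$ is the sum over some of the leaves of such a tree. Parties may return to a sample any finite number of times. A test is *fully separable* if both $T_0$ and $T_1$ are sums of products of $2n$ positive operators. Every fully local test is fully separable.

### 3.2. V-invariance

For $g\in SU(d)$ put $\sigma_g=(g\otimes\bar g)\sigma(g\otimes\bar g)^\dagger$. As in [1], a test is *V-invariant* if it commutes with every $(g\otimes\bar g)^{\otimes n}$.

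Averaging a test $T$ over this action gives its *twirl*. The twirl is V-invariant, has the same level, and has error $\int\beta(T,\sigma_g)\,dg$, where $dg$ is the Haar probability measure. Twirling preserves locality (Section 7.1).

Let $\beta^{\rm loc}_{n,\alpha}(\sigma)$ and $\beta^{\rm sep}_{n,\alpha}(\sigma)$ be the infima of $\beta(T,\sigma)$ over V-invariant level-$\alpha$ tests that are fully local and fully separable, respectively. By twirling, they are also the minimax errors against the orbit $\{\sigma_g\}$ when invariance is not imposed.

### 3.3. The repeated one-sample test

To *measure a sample in the basis* $\{u_i\}$ means that Alice measures $\{u_i\}$ and Bob measures $\{\bar u_i\}$. The sample *passes with outcome* $u_i$ if both obtain the label $i$. The state $\phi$ always passes.

Let $du$ be the uniform probability measure on unit vectors of $\mathbb C^d$. For a Haar-random basis, the probability of passing with an outcome in $du$ is $f_\sigma(u)\,du$, where
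$$f_\sigma(u)=d\,\langle u\otimes\bar u|\sigma|u\otimes\bar u\rangle,\qquad \int f_\sigma\,du=\frac{d\theta+1}{d+1}.\tag{1}$$
Under $H_0$ we have $f_\sigma\equiv1$. By [1, Theorem 1], no invariant level-zero LOCC test of one sample has error below $(d\theta+1)/(d+1)$.

The repeated test $T^{u,n}$ uses independent random bases and accepts when all samples pass. Its error is $\big((d\theta+1)/(d+1)\big)^n$.

## 4. Positive level for arbitrary $n$ and $d$

The optimal exponent comes from the geometric mean of $f_\sigma$. Define
$$E(\sigma)=-\int\log f_\sigma(u)\,du.\tag{2}$$
By Lemma 2 in the Appendix, $E$ is bounded by a constant depending only on $d$.

We define a test $T^{n,\alpha}$ for $0<\alpha<1$. Let $\pi$ be the normalized Lebesgue measure on the density matrices of $AB$, a convex set of dimension $D=d^4-1$. Put $s=\min\{1,\sqrt{\log(n/\alpha)/n}\}$. Measure the samples in independent Haar-random bases. Accept if all samples pass and their outcomes satisfy
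$$\Lambda:=\int\pi(d\tau)\prod_{k=1}^n\frac{f_\tau(u_k)^s}{\int f_\tau^s\,du}\le\frac1\alpha .\tag{3}$$

**Theorem 1.** *For all $n\ge1$, $0\le\alpha<1$ and $\sigma$,*
$$\beta^{\rm sep}_{n,\alpha}(\sigma)\ge(1-\alpha)e^{-nE(\sigma)}.\tag{4}$$
*For $n\ge2$ and $0<\alpha<1$, the test $T^{n,\alpha}$ is fully local, V-invariant and of level $\alpha$. For every $\sigma$ it satisfies*
$$\beta(T^{n,\alpha},\sigma)\le\exp\Big(-nE(\sigma)+C\sqrt{n\log(n/\alpha)}\Big),\tag{5}$$
*where $C$ depends only on $d$. Hence $E(\sigma)$ is the optimal exponent, for both fully local and fully separable tests, at every fixed level $0<\alpha<1$.*

**Remark 1.** By Jensen's inequality, $E(\sigma)$ exceeds the exponent of $T^{u,n}$ unless $f_\sigma$ is constant. The two tests perform the same experiment. The gain comes entirely from the extra check (3) on the recorded outcomes.

**Proof of Theorem 1.** First we check the conditions on $T^{n,\alpha}$. It is a mixture of product measurements. It is V-invariant because $\pi$ is invariant under $\tau\mapsto\tau_g$. Under $H_0$ the $u_k$ are independent and uniform, so $\Lambda$ has mean one. Markov's inequality gives the level.

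Next we prove (5). Put $\ell=\log(n/\alpha)$. If $\ell>n$, the claim is trivial for $C\ge\sup E$. So assume $s=\sqrt{\ell/n}$, and put $\epsilon=n^{-4}$.

The states $\tau=(1-\epsilon)\sigma+\epsilon\tau'$, with $\tau'$ an arbitrary state, form a set of $\pi$-measure $\epsilon^D$. They satisfy
$$(1-\epsilon)f_\sigma\le f_\tau\le f_\sigma+\epsilon d .$$
With $m=\int(f_\sigma+\epsilon d)^s\,du$, it follows that
$$\Lambda\ge\epsilon^D(1-\epsilon)^{ns}\,m^{-n}\prod_kf_\sigma(u_k)^s .$$
The error is the integral of $\prod_kf_\sigma(u_k)$ over the region (3). Bounding the integrand on that region gives
$$\log\beta(T^{n,\alpha},\sigma)\le\frac ns\log m-n\log(1-\epsilon)+\frac1s\log\frac1{\alpha\epsilon^D}.$$
By Lemma 2, the first term is at most $-nE(\sigma)+C'(ns+1)$. The second is at most $1$, and the third is at most $4D\ell/s$. This proves (5).

Finally we prove (4). For a fully separable test we can write
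$$T_0=\sum_ic_i\bigotimes_k|\xi_{ik}\rangle\langle\xi_{ik}|,$$
where $c_i\ge0$ and each $\xi_{ik}$ is a product unit vector on $A_kB_k$. V-invariance, Jensen's inequality and Lemma 1 give, in this order,
$$\begin{aligned}\beta(T,\sigma)&=\sum_ic_i\int\prod_k\langle\xi_{ik}|\sigma_g|\xi_{ik}\rangle\,dg\\&\ge\sum_ic_i\prod_k\exp\int\log\langle\xi_{ik}|\sigma_g|\xi_{ik}\rangle\,dg\\&\ge e^{-nE(\sigma)}\sum_ic_i\prod_k|\langle\phi|\xi_{ik}\rangle|^2 .\end{aligned}$$
The last sum equals $\langle\phi^{\otimes n}|T_0|\phi^{\otimes n}\rangle$, which is at least $1-\alpha$. ∎

## 5. Level zero for arbitrary $n$ and $d$

A level-zero test must accept every record that is possible under $H_0$, so the check (3) is not allowed. It can instead use earlier outcomes to choose later measurements.

### 5.1. The optimal exponent

Let $M=\{M_x\}$ be the leaves of an LOCC tree on one sample. Let $M^+$ be the set of $x$ with $\langle\phi|M_x|\phi\rangle>0$. Define
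$$\gamma(\sigma)=\sup_\mu\inf_M\sum_{x\in M^+}\exp\int\log\operatorname{Tr}(\sigma_gM_x)\,\mu(dg),\tag{6}$$
where $\mu$ runs over the probability measures on $SU(d)$.

**Theorem 2.** *For every $\sigma$ and $\delta>0$ there is $\kappa<\infty$ such that, for all $n$,*
$$\gamma(\sigma)^n\le\beta^{\rm loc}_{n,0}(\sigma)\le(4n+1)^\kappa\big(\gamma(\sigma)+\delta\big)^n.\tag{7}$$
*Hence the optimal level-zero exponent is $-\log\gamma(\sigma)$. The upper bound is attained by measuring the samples one after another.*

**Remark 2.** Let $p(g)$ be the probability that $\sigma_g$ passes in the standard basis. Then
$$\max\{\theta,e^{-E(\sigma)}\}\le\gamma(\sigma)\le\exp\int\log p(g)\,dg\le\frac{d\theta+1}{d+1}.\tag{8}$$
The first inequality follows from (7), (4) and $\beta\ge\theta^n$.

For the second, take $M$ to be the measurement in the basis $\{h^\dagger|i\rangle\}$. A sum of geometric means is at most the geometric mean of the sum. So the sum in (6) is at most $\exp\int\log p(hg)\,\mu(dg)$. The Haar average over $h$ of this last integral is $\int\log p\,dg$, so some $h$ gives the bound.

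The third inequality is Jensen's, and it is strict unless $p$ is constant. Constancy of $p$ is a linear condition on $\sigma$, and it fails for $|00\rangle\langle00|$. Thus $T^{u,n}$ has a suboptimal exponent for almost every $\sigma$, even at level zero.

**Proof of Theorem 2.** Write $\gamma=\gamma(\sigma)$ and $p_x(g)=\operatorname{Tr}\sigma_gM_x$.

First we construct the test. For $0<\eta\le1$ put $\|p\|_{\eta,\mu}=(\int p^\eta d\mu)^{1/\eta}$. As $\eta\downarrow0$, this decreases to $\exp\int\log p\,d\mu$. Hence for each $\mu$ there are $M$ and $\eta$ with
$$\sum_{x\in M^+}\|p_x\|_{\eta,\mu}<\gamma+\delta.\tag{9}$$
For fixed $M$ and $\eta$, condition (9) defines a weakly open set of measures. The set of all $\mu$ is weakly compact, so finitely many pairs $(M,\eta)$ suffice. Fix $\eta$ to be the smallest value among them. Then for every $\mu$, some $M$ in a fixed finite list satisfies (9).

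Start with the function $L_0=1$ on $SU(d)$. After $k$ samples, let $\mu_k$ be the probability measure proportional to $L_k(g)^\eta\,dg$, chosen arbitrarily if $L_k\equiv0$. Measure the next sample with an $M$ from the list that satisfies (9) for $\mu_k$. Reject if the outcome $x$ is not in $M^+$, and otherwise put $L_{k+1}=L_kp_x$. Accept if no rejection occurs.

This test is fully local and has level zero. Write $\|\cdot\|_\eta$ for the case of Haar measure. Then
$$\|L_{k+1}\|_\eta=\|L_k\|_\eta\,\|p_x\|_{\eta,\mu_k}.$$
By (9) and induction, the sum of $\|L_n\|_\eta$ over accepted records is at most $(\gamma+\delta)^n$.

The error of the twirled test is the sum of $\int L_n\,dg$ over the same records. Each $L_n$ is a polynomial of degree at most $4n$ in the real and imaginary parts of the entries of $g$. Lemma 3 now gives the upper bound in (7), with $\kappa=2d^2/\eta$.

Next we prove the lower bound. Fix $\mu$. For a positive operator $Z$ on $AB$, put
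$$\Gamma(Z)=\exp\int\log\operatorname{Tr}(\sigma_gZ)\,\mu(dg)$$
if $\langle\phi|Z|\phi\rangle>0$, and $\Gamma(Z)=0$ otherwise.

Let $T$ be fully local, V-invariant and of level zero, with leaves $\bigotimes_kZ_{x,k}$. It accepts at every leaf that has positive probability under $H_0$. Invariance and Jensen's inequality therefore give
$$\beta(T,\sigma)=\int\operatorname{Tr}(T_0\sigma_g^{\otimes n})\,\mu(dg)\ge\sum_x\prod_k\Gamma(Z_{x,k}).\tag{10}$$

Let $v(X,Y)$ be the infimum of the sum of $\Gamma$ over the leaves, taken over one-sample trees with root $X\otimes Y$. Then $0\le v(X,Y)\le\Gamma(X\otimes Y)$. Joining trees at a common root shows that $v$ is subadditive in each argument.

Assign the number $\prod_kv(X_k,Y_k)$ to each node of the tree of $T$. Only one factor changes from a node to its children, so this number is at most the sum of the numbers at the children. Hence the right side of (10) is at least $v(I,I)^n$. Since $v(I,I)$ is the infimum in (6), taking the supremum over $\mu$ finishes the proof. ∎

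### 5.2. Alternatives for which locality does not reduce the exponent

Call a pure state *aligned* if it has the form $\sum_i\sqrt{\lambda_i}\,v_i\otimes\bar v_i$. Both the orthonormal basis $\{v_i\}$ and the Schmidt coefficients are arbitrary and unknown. These states describe a source with unbalanced amplitudes.

Call a test *non-adaptive* if the LOCC measurements of the individual samples are all chosen in advance, possibly with shared randomness.

**Theorem 3.** *There is a fully local V-invariant level-zero test $T$ such that every aligned state satisfies*
$$\theta^n\le\beta(T,\sigma)\le e\,(n+1)^{d^2-1}\theta^n.\tag{11}$$
*In particular $\gamma(\sigma)=\theta$ for these states. In contrast, every non-adaptive V-invariant level-zero test has $\beta\ge\theta^{nd/(d+1)}$, for every $\sigma$.*

**Proof.** Let $\pi'$ be the normalized Lebesgue measure on $d\times d$ density matrices. After $k$ passes with outcomes $u_1,\dots,u_k$, put
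$$\ell_k(\rho)=\prod_{j\le k}d\langle u_j|\rho|u_j\rangle,\qquad R_k=\int\rho\,\ell_k(\rho)\,\pi'(d\rho).$$
Measure the next sample in a basis in which $R_k$ has constant diagonal. The Fourier transform of an eigenbasis of $R_k$ is such a basis. Accept if all samples pass. This test has level zero.

Whatever the outcome is,
$$\int\ell_{k+1}\,d\pi'=d\langle u_{k+1}|R_k|u_{k+1}\rangle=\operatorname{Tr}R_k=\int\ell_k\,d\pi'.$$
Thus $\int\ell_n\,d\pi'=1$ for every accepted record. Fix $\rho$ and restrict this integral to the states $(1-\epsilon)\rho+\epsilon\rho'$, with $\epsilon=1/(n+1)$. We obtain $1\ge\epsilon^{d^2-1}(1-\epsilon)^n\ell_n(\rho)$, and hence
$$\ell_n(\rho)\le e\,(n+1)^{d^2-1}.$$

An aligned state equals $(K\otimes I)\phi$ with $K\ge0$ and $\operatorname{Tr}K=d\sqrt\theta$. With $\rho=K/\operatorname{Tr}K$, we have
$$f_\sigma(u)=\theta\,\big(d\langle u|\rho|u\rangle\big)^2.\tag{12}$$
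So the error is $\theta^n\sum d^{-n}\ell_n(\rho)^2$, summed over accepted records. The numbers $d^{-n}\ell_n(\rho)$ sum to one, because they are the probabilities of Alice's outcomes on $\rho^{\otimes n}$. This gives (11). Twirling preserves the bound, since $\sigma_g$ is aligned and has the same $\theta$.

For the last claim we may assume $0<\theta<1$. Condition on the shared randomness. Let $S_k=\sum_{x\in M^+}M_x$ for the measurement used on sample $k$. Level zero forces $T_0\ge\bigotimes_kS_k$.

The function $y_k(g)=\operatorname{Tr}S_k\sigma_g$ takes values in $[\theta,1]$. By Section 3.3, its Haar mean is at least $(d\theta+1)/(d+1)$. Concavity gives $\log y\ge\frac{1-y}{1-\theta}\log\theta$ on $[\theta,1]$, so
$$\int\log y_k\,dg\ge\frac d{d+1}\log\theta .$$
Jensen's inequality yields $\int\prod_ky_k\,dg\ge\theta^{nd/(d+1)}$. Averaging over the shared randomness completes the proof. ∎

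## 6. Level zero for $n=d=2$

Let $P_1,P_2,P_3$ be the Pauli matrices. Put $e_0=\phi$ and $e_j=(P_j\otimes I)\phi$. The action $g\otimes\bar g$ fixes $e_0$ and rotates $e_1,e_2,e_3$ by an element of $SO(3)$.

The *AB-transposition* of [1] is the exchange of $A$ and $B$ followed by local unitaries. On both samples simultaneously, it fixes $e_0$ and changes the signs of $e_1,e_2,e_3$. A test commuting with it is *AB-invariant*.

Write $\sigma_{jk}=\langle e_j|\sigma|e_k\rangle$ and $X=(\sigma_{jk})_{1\le j,k\le3}$. The test $T^V$ is the twirl of the test that measures the two samples in the eigenbases of $P_1$ and $P_2$ and accepts if both pass. Before twirling, its four accepting vectors are $\frac12(e_0\pm e_1)\otimes(e_0\pm e_2)$.

**Theorem 4.** *(i) The test $T^V$ is UMP among all fully separable, V-invariant, AB-invariant tests of level zero. No restriction on $\sigma$ is needed, and*
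$$\beta(T^V,\sigma)=\theta^2+\tfrac23\theta(1-\theta)+\tfrac2{15}(1-\theta)^2-\tfrac1{15}\operatorname{Tr}(\operatorname{Re}X)^2.\tag{13}$$

*(ii) If AB-invariance is dropped, a fully local test is strictly better than $T^V$ at some states arbitrarily close to $\phi$. There is then no UMP test, in either the fully local or the fully separable class.*

**Remark 3.** Formula (13) agrees with the error computed in [1]. Part (i) contains Theorems 3 and 4 of [1]. It needs neither termwise AB-covariance nor their conditions on $\sigma$.

**Proof of (i).** The test $T^V$ clearly belongs to the class. Let $T$ be any member.

A vector $z_0e_0+\sum_jz_je_j$ is a product vector exactly when $\det(z_0I+\sum_jz_jP_j)=0$. This says $z\cdot z=z_0^2$, where the dot is the bilinear product on $\mathbb C^3$. So $T_0$ is a sum of operators $|\zeta\rangle\langle\zeta|$ with
$$\zeta=(z_0,z)\otimes(z_0',z'),\qquad z\cdot z=z_0^2,\qquad z'\cdot z'=z_0'^2.$$
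Below, $\sum$ runs over these terms. Level zero gives $\sum|z_0z_0'|^2=1$.

The two invariances say that $T_0$ commutes with $(1\oplus R)^{\otimes2}$ for all $R\in O(3)$. Also $T_0$ fixes $e_0\otimes e_0$. Hence $T_0$ is block diagonal, with three blocks: the vector $e_0\otimes e_0$, the span of the $e_0\otimes e_j$ and $e_j\otimes e_0$, and $\mathbb C^3\otimes\mathbb C^3$. The first block contributes $\theta^2$ to the error.

*The second block.* Every product vector $\xi\otimes\xi'$ occurring in $T_1$ has $\langle e_0|\xi\rangle\langle e_0|\xi'\rangle=0$. Therefore
$$\langle e_0\otimes e_j|T_0|e_j\otimes e_0\rangle=-\langle e_0\otimes e_j|T_1|e_j\otimes e_0\rangle=0,$$
as in [1, Lemma 2]. By Schur's lemma, $T_0$ is then a scalar $\tau_1$ on the span of the $e_0\otimes e_j$, and a scalar $\tau_2$ on the span of the $e_j\otimes e_0$.

Since $|z'|^2\ge|z'\cdot z'|=|z_0'|^2$, we get $3\tau_1=\sum|z_0|^2|z'|^2\ge1$. Likewise $3\tau_2\ge1$. This block contributes $(\tau_1+\tau_2)\theta(1-\theta)\ge\frac23\theta(1-\theta)$, with equality for $T^V$.

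*The third block.* The $O(3)$-average of $X\otimes X$ has the form $k_II+k_FF+k_QQ$, where $F$ is the flip and $Q=\sum_{j,k}|jj\rangle\langle kk|$. Put
$$a=(\operatorname{Tr}X)^2=(1-\theta)^2,\qquad b=\operatorname{Tr}X^2,\qquad c=\operatorname{Tr}XX^T.$$
Taking traces against $I$, $F$ and $Q$ gives
$$30k_I=4a-b-c,\qquad30k_F=4b-a-c,\qquad30k_Q=4c-a-b.$$
Since $X\ge0$, we have $0\le c\le b\le a$. Also $b+c=2\operatorname{Tr}(\operatorname{Re}X)^2\ge2a/3$. It follows that
$$k_I\ge0,\qquad k_I+k_F\ge0,\qquad k_I+k_Q\ge0,\qquad k_F+k_Q\ge0.\tag{14}$$

The contribution of this block is $k_IN+k_Fh+k_Qy$, where
$$N=\sum|z|^2|z'|^2,\qquad h=\sum|\bar z\cdot z'|^2,\qquad y=\sum|z\cdot z'|^2.$$
For each term, Lagrange's identity gives
$$\begin{aligned}|z|^2|z'|^2-|\bar z\cdot z'|^2=|z\times z'|^2&\ge|(z\times z')\cdot(z\times z')|\\&=|z_0^2z_0'^2-(z\cdot z')^2|\ \ge\ |z_0z_0'|^2-|z\cdot z'|^2.\end{aligned}$$
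The same inequality holds with $z$ replaced by $\bar z$. Summing both versions gives $N-1\ge|h-y|$.

If $h\ge y$, then (14) yields
$$k_I(N-1)+k_Fh+k_Qy\ge(k_I+k_F)(h-y)+(k_F+k_Q)y\ge0.$$
The case $y\ge h$ is symmetric. So this block contributes at least $k_I$. Equality holds for $T^V$, which has $N=1$ and $h=y=0$. Adding the three contributions proves (i).

**Proof of (ii).** For small real $t$, define a one-sample test as follows. Let $u_\pm$ be the eigenvectors of $P_1$. Alice applies the Kraus operators $W_\pm^{1/2}$, where $W_\pm=(I\pm tP_2)/2$. On outcome $+$, Bob measures $\{\bar u_\pm\}$. On outcome $-$, Alice measures $\{u_\pm\}$. The other party then checks by a projection that its system is in the conditional state predicted by $H_0$.

This test has level zero. Using $a\otimes\bar b=\sqrt2(|a\rangle\langle b|\otimes I)\phi$ for vectors $a,b$, its accepting vectors are
$$\tfrac12\big(e_0+te_2\pm(e_1-ite_3)\big),\qquad\tfrac12\big(e_0-te_2\pm\sqrt{1-t^2}\,e_1\big).$$
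It therefore accepts $\sigma$ with probability $\theta+\sigma_{11}+t\operatorname{Im}\sigma_{13}+O(t^2)$.

Now measure the second sample in the eigenbasis of $P_2$. It passes with eigenvalue $\nu=\pm1$ with probability $\frac12(\theta+\sigma_{22})+\nu\operatorname{Re}\sigma_{02}$. Then apply the test above to the first sample, with parameter $\nu t$. Both samples pass with probability
$$(\theta+\sigma_{11})(\theta+\sigma_{22})-2t\,w_2\omega_2+O(t^2),$$
where $w_j=\operatorname{Re}\sigma_{0j}$ and $\omega=\operatorname{Im}(\sigma_{23},\sigma_{31},\sigma_{12})$. Both $w$ and $\omega$ rotate as vectors under $SO(3)$. So the twirled test has error
$$\beta(T^V,\sigma)-\tfrac23t\,w\cdot\omega+O(t^2).$$
For a suitable small $t$, this is below $\beta(T^V,\sigma)$ whenever $w\cdot\omega\ne0$.

For example, take $\sigma=(1-q)|\psi\rangle\langle\psi|+q|01\rangle\langle01|$ with $\psi=e_0\cos\vartheta+e_3\sin\vartheta$. Since $|01\rangle=(e_1+ie_2)/\sqrt2$, we get $w\cdot\omega=-\frac14q(1-q)\sin2\vartheta$. This is nonzero for all small $q,\vartheta>0$.

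Finally, suppose that a UMP test existed. The AB-transposition preserves the class of tests and the set of alternatives. So the transposed test, and the average of the two, would also be UMP. The average is AB-invariant, and by (i) it is nowhere better than $T^V$. This contradicts the example. ∎

## 7. Discretization of measurements

### 7.1. Finite mixtures

Twirls and the test $T^{n,\alpha}$ are averages of finite LOCC tests over continuous randomness. The mean of a bounded random matrix lies in the convex hull of its values. By Carathéodory's theorem, each of these tests therefore equals a mixture of at most $d^{4n}+1$ finite tests, and is fully local in the sense of Section 3.1.

### 7.2. Spherical designs

For an important class of qubit states, a fixed set of measurement axes gives even the optimal constant. A *spherical $t$-design* is a finite set on the unit sphere $S^2$ on which every polynomial of degree at most $t$ has its spherical average. Bondarenko, Radchenko and Viazovska [13] proved that, for an absolute constant $c_0$, an $n$-point $t$-design exists whenever $n\ge c_0t^2$.

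**Theorem 5.** *Let $d=2$ and $0\le\alpha<1$. Let $\sigma$ have maximally mixed marginals and $\theta>0$. If $m\ge1$ is an integer and $n\ge4c_0m^2$, then*
$$1\le\frac{\beta^{\rm sep}_{n,\alpha}(\sigma)}{(1-\alpha)e^{-nE(\sigma)}}\le\frac{\beta^{\rm loc}_{n,\alpha}(\sigma)}{(1-\alpha)e^{-nE(\sigma)}}\le\exp\frac{n(1-\theta)^{m+1}}{(m+1)\theta}.$$
*The upper bound is attained by a non-adaptive test that does not depend on $\sigma$. Taking $m$ of order $\sqrt n$, both ratios tend to one.*

**Proof.** Write $f_\sigma$ as a function of the Bloch vector $r$ of $u$. Since the marginals are maximally mixed, it is an even quadratic polynomial. A sample measured along the axis $r$ passes with probability $\frac12(f_\sigma(r)+f_\sigma(-r))=f_\sigma(r)$, which lies in $[\theta,1]$.

Take a $2m$-design $r_1,\dots,r_n$ and a random rotation $R$. Measure sample $k$ along $Rr_k$. If all samples pass, accept with probability $1-\alpha$.

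The polynomial $q=-\sum_{j=1}^m(1-f_\sigma)^j/j$ has degree at most $2m$. The series of the logarithm gives
$$0\le q-\log f_\sigma\le\frac{(1-\theta)^{m+1}}{(m+1)\theta}.$$
Hence, for every $R$,
$$\sum_k\log f_\sigma(Rr_k)\le\sum_kq(Rr_k)=n\int q\,du\le-nE(\sigma)+\frac{n(1-\theta)^{m+1}}{(m+1)\theta}.$$
This is the upper bound. The lower bound is (4). ∎

The theorem covers all Bell-diagonal states with $\theta>0$. For example, the dephased state $\theta|e_0\rangle\langle e_0|+(1-\theta)|e_3\rangle\langle e_3|$ has $f_\sigma=\theta+(1-\theta)r_3^2$. Integration gives
$$E(\sigma)=-\log\gamma(\sigma)=2-2\sqrt{\frac\theta{1-\theta}}\arctan\sqrt{\frac{1-\theta}\theta}.$$
As $\theta\to0$ this tends to $2$, while the exponent of $T^{u,n}$ tends to $\log3$.

## 8. Discussion and conclusion

We have determined the optimal exponent of fully local V-invariant tests for every dimension, alternative and fixed level. It equals $E(\sigma)$ for $0<\alpha<1$ and $-\log\gamma(\sigma)$ for $\alpha=0$.

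Aligned states show that these exponents can differ. Write $d\rho=I+H$ in (12). Then $\operatorname{Tr}H=0$, $\operatorname{Tr}H^2=d(1-\theta)/\theta$, and $\int\langle u|H|u\rangle^2du=\operatorname{Tr}H^2/(d(d+1))$. Expanding (2) gives the last row of the following table.

| Test | Exponent to first order in $1-\theta$ |
|---|---|
| $T^{u,n}$ | $\frac d{d+1}(1-\theta)$ |
| Optimal fully local, $\alpha=0$ | $1-\theta$ |
| Optimal fully local, $0<\alpha<1$ | $\frac{d+2}{d+1}(1-\theta)$ |

For qubits the three rates are in the ratio $2:3:4$. These results concern a fixed $\sigma$ as $n\to\infty$. They do not conflict with the regime $1-\theta=O(1/n)$ of [2], where the upper bounds (5) and (11) give no information.

Some problems remain. Formula (6) contains an optimization over two-way LOCC on one sample, and we have evaluated it only in the cases of Theorems 3 and 5. The test of Theorem 2 depends on the orbit of $\sigma$. We do not know whether fully separable tests can have a larger level-zero exponent than fully local ones. Exponentially small positive levels and composite null hypotheses are not treated here.

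## Appendix. Lemmas for Theorems 1 and 2

**Lemma 1** (for Theorem 1). *For all unit vectors $a,b\in\mathbb C^d$,*
$$\exp\int\log\langle a\otimes b|\sigma_g|a\otimes b\rangle\,dg\ge e^{-E(\sigma)}|\langle\phi|a\otimes b\rangle|^2.$$

**Proof.** Write $b=c\bar a+b'$ with $b'\perp\bar a$. Then $|\langle\phi|a\otimes b\rangle|^2=|c|^2/d$, and we may assume $c\ne0$.

Let $h_t$ be the unitary that fixes $a$ and multiplies $a^\perp$ by $e^{-it}$. Then
$$(h_t\otimes\bar h_t)(a\otimes b)=c\,a\otimes\bar a+e^{it}a\otimes b'.$$
A global phase of $h_t$ does not affect $h_t\otimes\bar h_t$. By invariance of the Haar measure, the integral in the statement therefore equals
$$\int dg\int_0^{2\pi}\frac{dt}{2\pi}\log\|v_g+e^{it}w_g\|^2,$$
where $v_g=c\,\sigma_g^{1/2}(a\otimes\bar a)$ and $w_g=\sigma_g^{1/2}(a\otimes b')$. The integrand is bounded above, so the order of integration is immaterial.

For $v\ne0$, the Cauchy–Schwarz inequality gives $\|v+e^{it}w\|\ge\|v\|\,|1+e^{it}\zeta|$ with $\zeta=\langle v|w\rangle/\|v\|^2$. By Jensen's formula, the mean of $\log|1+e^{it}\zeta|$ is $\log\max\{1,|\zeta|\}\ge0$. The integral is thus at least
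$$\int\log\|v_g\|^2\,dg=\log(|c|^2/d)-E(\sigma).\qquad∎$$

**Lemma 2** (for Theorem 1). *There is $C'$, depending only on $d$, such that $0\le E(\sigma)\le C'$ and*
$$\frac1s\log\int(f_\sigma+\epsilon d)^s\,du\le-E(\sigma)+C'(s+\epsilon^{1/4})$$
*for all $\sigma$ and all $s,\epsilon\in(0,1]$.*

**Proof.** Write $f=f_\sigma$. By (1) there is $u_0$ with $f(u_0)\ge1/(d+1)$. Let $\xi$ be the unit vector along $\sigma^{1/2}(u_0\otimes\bar u_0)$. Define a Hermitian matrix $H$ by
$$\langle u|H|u\rangle=\sqrt d\,\operatorname{Re}\langle\xi|\sigma^{1/2}|u\otimes\bar u\rangle.$$
Then $f(u)\ge\langle u|H|u\rangle^2$, and the largest eigenvalue $\lambda$ of $H$ is at least $(d+1)^{-1/2}$.

Let $x$ be the squared overlap of a uniform $u$ with a top eigenvector. It has density $(d-1)(1-x)^{d-2}\le d-1$. Moreover $\langle u|H|u\rangle=m+(\lambda-m)x$, where $m\le\lambda$ is independent of $x$.

Suppose $\sqrt t\le\lambda/2$. The event $f<t$ forces $m<\lambda/2$. Given $m$, it confines $x$ to an interval of length at most $4\sqrt t/\lambda$. Hence
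$$\Pr(f<t)\le4(d-1)\sqrt{(d+1)t}.$$
For larger $t$ this bound is trivial. Consequently
$$\int f^{-1/4}du\le1+4(d-1)\sqrt{d+1}.$$
Jensen's inequality now bounds $E(\sigma)$ above, and (1) gives $E(\sigma)\ge0$.

Put $Y=\log(f+\epsilon d)$, so that $Y\le\log2d$. The inequalities $\log(1+y)\le4y^{1/4}$ for $y\ge0$, and $|\log y|\le8y^{-1/8}$ for $y\le1$, give
$$Y\le\log f+4(\epsilon d)^{1/4}f^{-1/4},\qquad Y^2\le\log^2(2d)+64f^{-1/4}.$$
Taylor's theorem gives $e^{sY}\le1+sY+d\,s^2Y^2$. Integrate this and use $\log y\le y-1$. ∎

The last lemma is a standard inequality of Nikolskii type.

**Lemma 3** (for Theorem 2). *Let $L\ge0$ on $SU(d)$ be a polynomial of degree at most $4n$ in the real and imaginary parts of the matrix entries. For $0<\eta\le1$,*
$$\max L\le(4n+1)^{2d^2/\eta}\,\|L\|_\eta.$$

**Proof.** The polynomials of degree at most $4n$ form a translation-invariant function space of dimension $N\le(4n+1)^{2d^2}$. For an orthonormal basis $\{b_i\}$ of this space, $\sum_i|b_i(g)|^2$ is translation invariant, and hence equals $N$. The Cauchy–Schwarz inequality gives
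$$(\max L)^2\le N\int L^2dg\le N(\max L)^{2-\eta}\int L^\eta dg.\qquad∎$$
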